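# Weak convergence of empirical spectral processes without entropy conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the integrated periodogram indexed by a class of weight functions, for noise that is Gaussian ($\alpha=2$) or symmetric with tail index $\alpha\in(0,2)$. Weak convergence requires that the limiting Gaussian or stable process has a tight version. For $\alpha\ge1$, the known limit theorems impose much stronger conditions. We determine when the necessary condition is also sufficient. For the ordinary periodogram this is the case if and only if $\alpha\le 1$. For $\alpha>1$ sufficiency is restored by summing localised periodograms over blocks of length $N$. In the Gaussian case every class with a tight limit is then admitted if and only if $N=O(T/\log T)$, where $T$ is the sample size. For $1<\alpha<2$ the critical block length is $T^{1/2}$, up to a logarithmic factor. The limit theorems extend to linear processes and rest on a maximal inequality for sample autocovariances that holds in every norm.

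*Keywords:* empirical spectral process; infinite variance; integrated periodogram; localised periodogram; pregaussian class; stable process.

## 1. Introduction

Spectral goodness-of-fit statistics, Whittle's likelihood and spectral density estimates are all built from integrals of the periodogram against a weight function. Letting the weight run through a class $\mathcal F$ gives the empirical spectral process, introduced by Dahlhaus [6]. The basic question of the theory is how large $\mathcal F$ may be if this process is to converge weakly. One condition is clearly necessary: the limit must have a tight version in $\ell^\infty(\mathcal F)$.

The available sufficient conditions ask for considerably more. With finite variance, Dahlhaus [6] and Dahlhaus and Polonik [7, 8] use entropy integrals in which the metric entropy enters with a power of at least one, whereas Dudley's power $1/2$ suffices for the limit to exist. Mikosch and Norvaiša [15] treat, among others, classes of bounded $p$-variation, and Bardet, Doukhan and León [1] treat Sobolev balls. The recent bounds of Ben Hariz, Bui and Esstafa [3] concern a single weight.

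With infinite variance, Klüppelberg and Mikosch [12] obtained the stable limit for indicator weights and $1<\alpha<2$. The closest work to ours is that of Can, Mikosch and Samorodnitsky [5], who consider general classes and symmetric $\alpha$-stable noise. For $\alpha<1$ they need only a summability condition on the Fourier coefficients of the weights. For $\alpha\ge1$ they impose a polynomial bound on covering numbers. To our knowledge it has remained open, for every $\alpha\in[1,2]$, whether existence of the limit is enough.

The purpose of this paper is to answer this question and, where the answer is negative, to remove the obstruction. The device comes from Preuß, Vetter and Dette [16]. To test for stationarity, these authors split the sample into $M$ blocks of length $N$ and sum the unsmoothed periodograms of the blocks. Averaging over segments goes back to Bartlett [2]. In [16] the blocks serve to follow a changing spectrum, and tightness is proved by chaining over a two-parameter class. We show that the same summation makes conditions on the class unnecessary once the blocks are short enough. It does so without changing the limit. A related phenomenon for smoothed empirical measures of independent data was found by Radulović and Wegkamp [17] and Giné and Nickl [11].

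In Section 2 we define the process and identify the critical block length. It equals $T$ for $\alpha\le1$ and $T/\log T$ for $\alpha=2$. For $1<\alpha<2$ it equals $T^{1/2}$ up to a logarithmic factor. We also give a sufficient condition for the ordinary periodogram and show that it is essentially sharp. Linear processes are treated in Section 3, and examples are given in Section 4. All proofs are in the Appendix.

## 2. The empirical spectral process

We work with the following noise.

**Assumption 2.1.** The variables $(Z_t)_{t\in\mathbb Z}$ are independent and identically distributed, and one of the following holds.

(i) $0<\alpha<2$, and $Z_t$ is symmetric with $\mathbb P(|Z_t|>y)\sim y^{-\alpha}$ as $y\to\infty$.

(ii) $\alpha=2$, and $Z_t$ is standard normal.

In case (i), let $b_T=(T\log T)^{1/\alpha}$, and let $Y_1,Y_2,\dots$ be independent symmetric $\alpha$-stable variables with $\mathbb P(|Y_k|>y)\sim y^{-\alpha}$. In case (ii), let $b_T=T^{1/2}$, and let the $Y_k$ be independent standard normal. For each fixed $K$,
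$$
\Big(b_T^{-1}\sum_{s=1}^TZ_sZ_{s+k}\Big)_{k=1,\dots,K}\xrightarrow{D}(Y_1,\dots,Y_K).\tag{2.1}
$$
In case (i) this is Theorem 3.3 of Davis and Resnick [9]. In case (ii) it is the central limit theorem for $m$-dependent variables.

Suppose that $T=NM$ and $N\to\infty$. We divide $\{1,\dots,T\}$ into the blocks $B_j=\{(j-1)N+1,\dots,jN\}$. For a series $X$, the averaged localised periodogram is
$$
\bar I_T^X(\lambda):=\frac1M\sum_{j=1}^M\frac1{2\pi N}\Big|\sum_{s\in B_j}X_se^{-\mathrm i\lambda s}\Big|^2 .
$$
The choice $N=T$ gives the ordinary periodogram. For $k\ge0$, let $\mathcal T_k$ be the set of $s$ such that $s$ and $s+k$ lie in the same block, and put
$$
R_k^X:=\sum_{s\in\mathcal T_k}X_sX_{s+k}.
$$

Let $\mathcal F\subset L^2[0,\pi]$ be a class whose Fourier coefficients
$$
a_k(\phi):=\frac1\pi\int_0^\pi\phi(\lambda)\cos(k\lambda)\,d\lambda
$$
satisfy $\sum_k|a_k(\phi)|^\alpha<\infty$ for every $\phi\in\mathcal F$. The empirical spectral process is
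$$
\hat G_T(\phi):=\frac T{b_T}\int_0^\pi\phi(\lambda)\Big(\bar I_T^Z(\lambda)-\frac{R_0^Z}{2\pi T}\Big)d\lambda=\frac1{b_T}\sum_{k=1}^{N-1}a_k(\phi)R_k^Z .\tag{2.2}
$$
In view of (2.1), its natural limit is
$$
G(\phi):=\sum_{k=1}^\infty a_k(\phi)Y_k .
$$
We write $\hat G_T\Rightarrow G$ for weak convergence in $\ell^\infty(\mathcal F)$ to a tight version of $G$.

We call $\mathcal F$ *prestable* if the functions $a_k$ are bounded on $\mathcal F$ and $\sum_ka_kY_k$ converges almost surely in $\ell^\infty(\mathcal F)$. This holds exactly when $G$ has a tight version. Indeed, a tight version has uniformly continuous paths for some totally bounded semimetric. Lévy's inequality shows that each $a_k$ is then uniformly continuous, and the Itô–Nisio theorem [13, Section 2.1] gives the convergence of the series. For $\alpha=2$, prestable means pregaussian.

Finally, we set
$$
\beta:=\Big(1-\frac1\alpha\Big)_+,\qquad
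K_T:=\begin{cases}T,&\alpha\le1,\\ T^{1/2},&1<\alpha<2,\\ T/\log T,&\alpha=2.\end{cases}
$$
Our first result states that the necessary condition is sufficient for blocks of length up to $K_T$.

**Theorem 2.2.** *Suppose that Assumption 2.1 holds, $N\to\infty$ and $N=O(K_T)$. Then $\hat G_T\Rightarrow G$ if and only if $\mathcal F$ is prestable.*

To describe longer blocks when $\alpha>1$, let
$$
d_T:=\begin{cases}(N/K_T)^{\beta}/\log T,&1<\alpha<2,\\ (N/K_T)^{1/2},&\alpha=2.\end{cases}
$$

**Theorem 2.3.** *Suppose that Assumption 2.1 holds with $\alpha>1$, and that $\limsup_T d_T=\infty$. Then there is a countable prestable class $\mathcal F$ of trigonometric polynomials such that $\sup_{\phi\in\mathcal F}|\hat G_T(\phi)|$ is not bounded in probability.*

*If $\alpha=2$, the class can be chosen to satisfy Dudley's condition $\int_0^1\sqrt{\log\mathcal N(u)}\,du<\infty$, where $\mathcal N(u)$ is its covering number in $L^2$.*

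Taking $N=T$ in the two theorems answers the question of the Introduction.

**Corollary 2.4.** *For the ordinary periodogram, $\hat G_T\Rightarrow G$ holds for every prestable class if and only if $\alpha\le1$.*

For $\alpha>1$, the ordinary periodogram therefore needs an additional condition. It can be stated in terms of the limit alone. Define
$$
m(K):=\mathbb E\sup_{\phi\in\mathcal F}\Big|\sum_{k>K}a_k(\phi)Y_k\Big|,\qquad
\omega(K):=\begin{cases}K^{-\beta/2},&1<\alpha<2,\\(\log K)^{-1/2},&\alpha=2.\end{cases}
$$

**Theorem 2.5.** *Suppose that Assumption 2.1 holds with $\alpha>1$.*

*(i) If $\mathcal F$ is prestable and $m(K)=o(\omega(K))$, then $\hat G_T\Rightarrow G$ for every choice of $N\to\infty$, including $N=T$.*

*(ii) For $N=T$, convergence fails for some prestable class with $m(K)=O(\omega(K))$ if $\alpha=2$, and for some prestable class with $m(K)=O(\omega(K)\log K)$ if $\alpha<2$.*

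**Remark 2.6.** The threshold $T^{1/2}$ has a simple source, made precise in Lemma A.3. The $T^{1/2}$ largest observations already form a pair at a positive fraction of all lags, and each such pair contributes about $T^{1/\alpha}$ to the autocovariance. With many more than $T^{1/2}$ lags, these contributions depend on fewer parameters than there are lags. A suitable class detects this structure, which the independent variables $Y_k$ lack.

**Remark 2.7.** For $\alpha=2$, Theorems 2.2 and 2.3 are complementary: every pregaussian class is admitted if and only if $\liminf M/\log T>0$. For $1<\alpha<2$ they leave open the block lengths between $T^{1/2}$ and $T^{1/2}(\log T)^{\alpha/(\alpha-1)}$. Theorem 2.5 is sharp as a condition on $m(K)$, but it does not characterise the individual classes for which the ordinary periodogram converges. The case $\alpha<1$ of Theorem 2.2 is elementary and, for $N=T$, essentially contained in [5].

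## 3. Linear processes

We now suppose that the observations have the form
$$
X_t=\sum_{i\in\mathbb Z}\psi_iZ_{t-i}.
$$

**Assumption 3.1.** The sequence $(\psi_i)$ is not identically zero, and $\sum_i(1+|i|)|\psi_i|^p<\infty$ for some $p\in(0,\alpha/2)$. If $\alpha=2$, the value $p=1$ is also allowed.

Let $\gamma(k)=\sum_i\psi_i\psi_{i+k}$ and $\rho(k)=\gamma(k)/\gamma(0)$. The normalised power transfer function is $f(\lambda)=(2\pi)^{-1}\sum_k\rho(k)e^{-\mathrm ik\lambda}$. The analogue of (2.2) is
$$
\hat G_T^X(\phi):=\frac T{b_T}\int_0^\pi\phi(\lambda)\Big(\bar I_T^X(\lambda)-\frac{R_0^X}{T}f(\lambda)\Big)d\lambda=\frac1{b_T}\sum_{k=1}^\infty a_k(\phi)\big(R_k^X-\rho(k)R_0^X\big).
$$
Under dependence, the block boundaries cause a bias. We therefore also require
$$
M^{2/\alpha}=o(b_T).\tag{3.1}
$$

**Theorem 3.2.** *Suppose that Assumptions 2.1 and 3.1 and condition (3.1) hold, and that $\mathcal F$ is prestable. Assume that either $N=O(K_T)$, or $\alpha>1$ and $m(K)=o(\omega(K))$. Then*
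$$
\hat G_T^X\Rightarrow\sum_{k=1}^\infty a_k\big(V_k-\rho(k)V_0\big),\qquad V_k:=\sum_{h=1}^\infty\big(\gamma(k+h)+\gamma(k-h)\big)Y_h ,
$$
*where the first series converges in probability in $\ell^\infty(\mathcal F)$.*

The limit does not depend on $N$, so localisation costs nothing asymptotically. Condition (3.1) is compatible with $N=O(K_T)$ for every $\alpha$. One may take $N=T$ if $\alpha\le1$, $N\asymp T^{1/2}$ if $1<\alpha<2$, and $N\asymp T/\log T$ if $\alpha=2$.

## 4. Examples

### 4.1. Sobolev balls

Let $\mathcal F=\{\phi:\sum_kk^{2s}a_k(\phi)^2\le1\}$. The supremum of the tail of $G$ is $(\sum_{k>K}k^{-2s}Y_k^2)^{1/2}$. By the three series theorem, $\mathcal F$ is prestable if and only if $s>1/\alpha$. Theorem 2.2 thus gives the exact smoothness threshold for every $\alpha$.

### 4.2. Rectangles in the Cauchy case

Let $\alpha=1$ and $\mathcal F=\{\phi:|a_k(\phi)|\le h_k\text{ for all }k\}$, where $0<h_k\le1/2$ and $\sum_kh_k<\infty$. The supremum of the tail is $\sum_{k>K}h_k|Y_k|$. Hence the ordinary periodogram satisfies $\hat G_T\Rightarrow G$ if and only if $\sum_kh_k\log(1/h_k)<\infty$.

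### 4.3. Covering numbers

Let $1<\alpha<2$ and $|a_k(\phi)|\le C/k$. Let $n_j$ be the number of balls of radius $2^{-j}$ in the maximum norm needed to cover
$$
\big\{(ka_k(\phi))_{2^j\le k<2^{j+1}}:\phi\in\mathcal F\big\}.
$$
By inequality (A.9) below, the part of $G$ with $2^j\le k<2^{j+1}$ has expected supremum at most
$$
C\big(2^{-j}\log(2n_j)\big)^\beta+C2^{-j}.
$$
Theorem 2.5 therefore applies to the ordinary periodogram whenever $\log n_j=O(2^{\theta j})$ for some $\theta<1/2$. The covering numbers may thus grow exponentially in a power of the lag. For comparison, the indicators $1_{[0,x]}$ of the Kolmogorov–Smirnov statistic have $n_j=O(4^j)$.

## Appendix: Proofs

### A.1. Preliminaries

The vectors $x_k$ below belong to an arbitrary Banach space, and $\|\xi\|_q=(\mathbb E\|\xi\|^q)^{1/q}$. We fix $p$ as in Assumption 3.1, and take any $p<\alpha/2$ for the results of Section 2. Since $p\le1$, the functional $\|\cdot\|_p^p$ is subadditive.

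We write $Z'$ for an independent copy of $Z$, and $g_1,g_2,\dots$ for independent standard normal variables. Constants $c,C>0$ depend only on $p$, the law of $Z_1$ and the filter. We assume throughout that $T$ is sufficiently large, and use the following standard facts.

**(F1)** *Comparison and contraction* [13, Chapters 1 and 3; 14, Section 4.2]. Let $(\xi_i)$ and $(\eta_i)$ be sequences of independent symmetric variables with $\mathbb P(|\xi_i|>y)\le\kappa\,\mathbb P(|\eta_i|>y)$ for all $y>0$. Then, for $q>0$,
$$
\Big\|\sum\xi_ix_i\Big\|_q\le C_{\kappa,q}\Big\|\sum\eta_ix_i\Big\|_q .
$$
The same bound holds for $\xi_i=c_i\eta_i$ if $|c_i|\le1$ and the $c_i$ depend only on $(|\eta_j|)_j$ and on variables independent of $\eta$.

**(F2)** *Equivalence of moments* [14, Chapters 3 and 5]. The quantities $\|\sum x_kY_k\|_q$, $0<q<\alpha$, are equivalent, with constants independent of the $x_k$. If $\alpha<2$, they are at least $c(\sum\|x_k\|^\alpha)^{1/\alpha}$. All moments of a vector-valued Gaussian polynomial of degree two are equivalent.

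**(F3)** *Decoupling* [10, Theorem 3.4.1]. For finite sums,
$$
\Big\|\sum_{s\ne t}x_{s,t}Z_sZ_t\Big\|_p\le C\Big\|\sum_{s\ne t}x_{s,t}Z_sZ_t'\Big\|_p .
$$

**(F4)** *Hoffmann-Jørgensen's inequality* [14, Proposition 6.8]. Independent symmetric vectors with $\|\xi_i\|\le1$ satisfy $\mathbb E\|\sum\xi_i\|\le C(1+\|\sum\xi_i\|_p)$.

**(F5)** *Matrix Chernoff inequality* [20, Theorem 5.1.1]. Independent positive semidefinite $n\times n$ matrices with $\|A_t\|\le b$ satisfy $\mathbb E\|\sum A_t\|\le2\|\sum\mathbb EA_t\|+b\log n$.

**(F6)** If $\eta$ is a centred Gaussian vector with covariance matrix $\Gamma$, then $\mathbb E\|\sum\eta_kx_k\|\le\|\Gamma\|^{1/2}\,\mathbb E\|\sum g_kx_k\|$. This follows from Jensen's inequality, because $\|\Gamma\|I-\Gamma$ is a covariance matrix.

The next lemma is of a type used by Stein and Weiss [19]. It requires no independence.

**Lemma A.1.** *Let $\xi_1,\dots,\xi_n\ge0$ satisfy $\mathbb P(\xi_i>y)\le c_iy^{-\delta}$ for all $y>0$, and put $\sigma=\sum c_i$.*

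*(i) If $\delta<1$, then $\mathbb P(\sum\xi_i>y)\le\sigma y^{-\delta}/(1-\delta)$.*

*(ii) If $\delta=1$ and $0<q<1$, then $\|\sum\xi_i\|_q\le C_q\,\sigma\log(en)$.*

*Proof.* For (i), bound the probability by $\sum\mathbb E\min(1,\xi_i/y)$. For (ii), use
$$
\xi_i\le\sigma/n+\xi_i1\{\sigma/n<\xi_i\le\sigma\}+\xi_i1\{\xi_i>\sigma\}.
$$
The second term has mean at most $c_i(1+\log n)$. The third has $q$th moment at most $c_i\sigma^{q-1}/(1-q)$. Summing over $i$ gives the claim. $\square$

In particular, for $q<\alpha<2$,
$$
\Big\|\Big(\sum_{s=1}^n|Z_s|^\alpha\Big)^{1/\alpha}\Big\|_q\le C_q\,(n\log(en))^{1/\alpha},\tag{A.1}
$$
and, for all $\alpha\le 2$,
$$
\Big\|\sum_{s=1}^nZ_s^2\Big\|_p\le Cn^{2/\alpha}.\tag{A.2}
$$

### A.2. A maximal inequality

The main step towards the limit theorems is the following bound.

**Theorem A.2.** *Let $1\le K<N$ and*
$$
Q(Z,Z'):=\sum_{k=1}^Kx_k\sum_{s\in\mathcal T_k}Z_sZ'_{s+k},\qquad\mu:=\Big\|\sum_{k=1}^Kx_kY_k\Big\|_p .
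$$
*Then*
$$
\|Q(Z,Z')\|_p\le C\,b_T\,(1+K/K_T)^\beta\,\mu .
$$

*Proof.* Applying (F1) to $Z$ and $Z'$ in turn, we may assume that all these variables have the law of $Y_1$. Reversal of time interchanges the roles of $Z$ and $Z'$. Put $L=\log T$ and $w_k=\|x_k\|$.

**The case $\alpha<1$.** We have $\|Q\|\le\sum_{t\le T}|Z_t'|c_t$, where $c_t=\sum_kw_k|Z_{t-k}|$. Lemma A.1(i), applied given $Z$, yields
$$
\mathbb E(\|Q\|^p\mid Z)\le C\Big(\sum_tc_t^\alpha\Big)^{p/\alpha}.
$$
By Lemma A.1(i) and (F2), $\mathbb P(c_t^\alpha>y)\le C\mu^\alpha/y$. Lemma A.1(ii) now gives $\|Q\|_p\le Cb_T\mu$.

**The case $\alpha=1$.** Normalise so that $\sum w_k=1$. Then $\mu\ge c$ by (F2). In the term $x_kZ_sZ'_t$ with $t=s+k$, call a factor $z\in\{Z_s,Z_t'\}$ *small* if $w_k|z|\le1$, *large* if $w_k|z|>L$, and *medium* otherwise. We divide the terms into five groups:

- (a) $Z_t'$ is small;
- (a′) $Z_s$ is small and $Z_t'$ is not;
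- (b) $Z_s$ is large and $Z'_t$ is not small;
- (b′) $Z'_t$ is large and $Z_s$ is medium;
- (c) both factors are medium.

We show that each group has $\|\cdot\|_p\le C\mu TL$.

*Groups (a) and (a′).* The sum over group (a) has norm at most $\sum_s|Z_s|\,\|U_s\|$, where
$$
U_s=\sum_k\epsilon_{s,k}\,x_kZ'_{s+k}1\{w_k|Z'_{s+k}|\le1\},\qquad\epsilon_{s,k}\in\{0,1\}.
$$
By (F4) and (F1), $\mathbb E(\|U_s\|\mid Z)\le C\mu$. Jensen's inequality and (A.1) give the required bound. The argument allows the $\epsilon_{s,k}$ to depend on $Z$, so after time reversal it also covers (a′).

*Group (c).* Since $\mathbb E|Z_1|1\{y<|Z_1|\le Ly\}\le C(1+\log L)$ for all $y>0$, the expected norm is at most $CT(1+\log L)^2\le CTL$.

*Groups (b) and (b′).* Condition on $Z$. For each $t$, let $n_t$ be the number of $k$ with $t-k\in\mathcal T_k$ and $w_k|Z_{t-k}|>L$.

If $n_t=1$, denote this lag by $k(t)$. By contraction, the part of group (b) with $n_t=1$ is dominated by
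$$
\sum_{t:n_t=1}Z_t'\,Z_{t-k(t)}\,x_{k(t)} .
$$
Each $Z_t'$ occurs only once in this sum. By stability, its conditional law is therefore that of $\sum_kc_kx_kY_k$, where
$$
c_k=\sum_{t:\,n_t=1,\ k(t)=k}|Z_{t-k}|\le\sum_{s=1}^T|Z_s| .
$$
Contraction and (A.1) give the bound $C\mu TL$.

The part with $n_t\ge2$ has norm at most $\sum_t|Z_t'|\sum_k\eta_{t,k}$, where
$$
\eta_{t,k}=w_k|Z_{t-k}|\,1\{w_{k'}|Z_{t-k'}|>L\text{ for some }k'\ne k\}.
$$
The two factors of $\eta_{t,k}$ are independent, so $\mathbb P(\eta_{t,k}>y)\le Cw_k/(Ly)$. Apply Lemma A.1(ii) first given $Z$, and then to the at most $T^2$ variables $\eta_{t,k}$. This gives
$$
\Big\|\sum_t|Z_t'|\sum_k\eta_{t,k}\Big\|_p\le CL\,\Big\|\sum_{t,k}\eta_{t,k}\Big\|_p\le CL\cdot L\cdot\frac TL=CTL .
$$
Group (b′) is handled in the same way after time reversal.

**A periodogram bound.** In the remaining cases we bound first moments, which suffices by (F2). For a set $\mathcal P\subset\{1,\dots,K\}$ of lags and a real sequence $z$, put
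$$
u_t=\big(z_{t-k}1\{t-k\in\mathcal T_k\}\big)_{k\in\mathcal P},\qquad 1\le t\le T.
$$
Partition each block $B_j$ into intervals $J$, and set $J'=(J-\{0,\dots,K\})\cap B_j$. For $t\in J$ and any vector $c$, the number $c^\top u_t$ is the value at $t$ of the convolution of $c$ with $z1_{J'}$. Parseval's identity therefore gives
$$
\Big\|\sum_tu_tu_t^\top\Big\|\le\sup_\lambda S(\lambda),\qquad S(\lambda):=\sum_J\Big|\sum_{s\in J'}z_se^{-\mathrm i\lambda s}\Big|^2 .\tag{A.3}
$$

**The case $\alpha=2$.** Take $z=Z$ and $\mathcal P=\{1,\dots,K\}$. Use intervals $J$ of length $K$, apart from a possibly shorter last one in each block. Given $Z$, we have $Q=\sum_k\eta_kx_k$ with $\eta$ Gaussian of covariance $\sum_tu_tu_t^\top$.

Every $J'$ has at most $2K$ points, and every $s$ lies in at most two of the $J'$. Hence $\mathbb ES(\lambda)\le2T$, and $S(\lambda)^{1/2}$ is a $2K^{1/2}$-Lipschitz function of $Z$. Moreover, $S$ is a trigonometric polynomial of degree at most $2K$. By Bernstein's inequality, its supremum is at most twice its maximum over $14K$ equidistant points. Gaussian concentration then yields
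$$
\mathbb E\sup_\lambda S(\lambda)\le C(T+KL).
$$
The claim follows from (A.3) and (F6).

**The case $1<\alpha<2$.** Put
$$
\nu=\lceil K/T^{1/2}\rceil,\qquad\tau^\alpha=\frac K{\nu L}\le\frac{T^{1/2}}L .
$$
Write $Z=\bar Z+\tilde Z$ with $\bar Z_s=Z_s1\{|Z_s|\le\tau\}$, and split $Z'$ in the same way. Then
$$
Q(Z,Z')=Q(\tilde Z,Z')+Q(\bar Z,\tilde Z')+Q(\bar Z,\bar Z').
$$
By contraction and time reversal, the second term is dominated by the first. It remains to prove
$$
\mathbb E\|Q(\tilde Z,Z')\|\le Cb_T\nu^\beta\mu,\tag{A.4}
$$
$$
\mathbb E\|Q(\bar Z,\bar Z')\|\le Cb_T\nu^\beta\mu.\tag{A.5}
$$

*Proof of (A.4).* Cut $\{1,\dots,T\}$ into at most $2T/K$ consecutive intervals of length $K$, the last one possibly shorter. Let $s(i,r)$ be the position of the $r$th largest $|Z_s|$ in the $i$th interval, and let $\zeta_{i,r}=|\tilde Z_{s(i,r)}|$. Set $\zeta_{i,r}=0$ if the interval has fewer than $r$ points.

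Fix $r$ and the parity of $i$. The variables $Z'_{s(i,r)+k}$, $1\le k\le K$, are then distinct for distinct pairs $(i,k)$. Given $Z$, the corresponding part of $Q(\tilde Z,Z')$ therefore has the law of $\sum_kc_kx_kY_k$ with $0\le c_k\le(\sum_i\zeta_{i,r}^\alpha)^{1/\alpha}$. By contraction,
$$
\mathbb E\|Q(\tilde Z,Z')\|\le C\mu\sum_{r\ge1}\mathbb E\Big(\sum_i\zeta_{i,r}^\alpha\Big)^{1/\alpha}.
$$
The term $r=1$ is at most $Cb_T$ by (A.1). For $r\ge2$, a union bound gives a constant $C_0$ such that
$$
\mathbb P(\zeta_{i,r}^\alpha>y)\le\Big(\frac{C_0K}{r\max(y,\tau^\alpha)}\Big)^r .
$$
Integrating, we obtain $\mathbb E\zeta_{i,r}^\alpha\le2C_0K/r$. If moreover $r\ge2C_0\nu L$, we obtain $\mathbb E\zeta_{i,r}^\alpha\le2^{1-r}\tau^\alpha\le 2^{1-r}K$. By Jensen's inequality, the terms with $r\ge2$ sum to at most
$$
CT^{1/\alpha}\Big(1+\sum_{r\le2C_0\nu L}r^{-1/\alpha}\Big)\le CT^{1/\alpha}(\nu L)^\beta .
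$$
Since $\beta<1/\alpha$, this is at most $Cb_T\nu^\beta$, which proves (A.4).

*Proof of (A.5).* First let $\mathcal P$ be a non-empty set of at most $2T^{1/2}$ lags, and let $Q_{\mathcal P}$ be the corresponding part of $Q(\bar Z,\bar Z')$. Define $u_t$ with $z=\bar Z$. Replacing the signs of the $\bar Z_t'$ by Gaussian variables increases the expected norm up to a constant. Hence (F6) gives
$$
\mathbb E\|Q_{\mathcal P}\|\le C(\mathbb E\|\Gamma\|)^{1/2}\,\mathbb E\Big\|\sum_{k\in\mathcal P}g_kx_k\Big\|,\qquad\Gamma=\sum_t(\bar Z_t')^2u_tu_t^\top .\tag{A.6}
$$
Let $v=\mathbb E\bar Z_1^2\le C\tau^{2-\alpha}$. By (F5), applied given $Z$,
$$
\mathbb E\|\Gamma\|\le2v\,\mathbb E\Big\|\sum_tu_tu_t^\top\Big\|+\tau^2L\,\mathbb E\max_t|u_t|^2 .
$$
For the first expectation, use (A.3) with $J=J'=B_j$ and the Salem–Zygmund bound [18]. For independent random signs $\epsilon_s$, the latter states that
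$$
\mathbb E\sup_\lambda\Big|\sum_{s=1}^N\epsilon_sc_se^{-\mathrm i\lambda s}\Big|^2\le C\log(N+1)\sum_sc_s^2 .
$$
The first expectation is therefore at most $CLTv$. For the second, $\mathbb E\exp(|u_t|^2/\tau^2)\le\exp(2|\mathcal P|v/\tau^2)$, so that $\mathbb E\max_t|u_t|^2\le\tau^2L+2|\mathcal P|v$. Since $\tau^\alpha\le T^{1/2}/L$, we conclude that
$$
\mathbb E\|\Gamma\|\le C\big(LT\tau^{4-2\alpha}+LT^{1/2}\tau^{4-\alpha}+L^2\tau^4\big)\le CLT^{2/\alpha}\le Cb_T^2 .\tag{A.7}
$$

Now assign each of the $K$ lags independently and uniformly to one of $\nu$ sets $\mathcal P_1,\dots,\mathcal P_\nu$. The probability that some set has more than $2T^{1/2}$ elements is at most $\nu\exp(-T^{1/2}/3)<1/2$. By Markov's inequality there is thus a partition in which no set is that large and
$$
\sum_{i=1}^\nu\mathbb E\Big\|\sum_{k\in\mathcal P_i}g_kx_k\Big\|\le2\nu\,\mathbb E\Big\|\sum_k\delta_kg_kx_k\Big\| .
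$$
Here the $\delta_k$ are independent Bernoulli variables with mean $1/\nu$. We have
$$
\mathbb P(\nu^{1/\alpha}|\delta_kg_k|>y)\le\min(1,Cy^{-\alpha})\le C\,\mathbb P(|Y_k|>y).
$$
By (F1) and (F2), the right-hand side of the previous display is therefore at most $C\nu^{1-1/\alpha}\mu$. Summing (A.6) over the partition and using (A.7) proves (A.5). $\square$

### A.3. Proof of Theorems 2.2, 2.5(i) and 3.2

The necessity in Theorem 2.2 was noted in Section 2. We prove the three convergence statements together, regarding Section 2 as the case $\psi_i=1\{i=0\}$. All processes take values in the separable closed span of the $a_k$ in $\ell^\infty(\mathcal F)$.

Put $m_p(K)=\|\sum_{k>K}a_kY_k\|_p$. These tails tend to zero in probability. By (F2) and the Paley–Zygmund inequality, $m_p(K)\to0$. Contraction also gives $\sup_k\|a_k\|<\infty$.

*Step 1: large lags.* We claim that
$$
\lim_{K\to\infty}\limsup_{T\to\infty}\,\sup_{h\in\mathbb Z}\,b_T^{-1}\Big\|\sum_{k>K,\,k\ne h}a_k\sum_{s\in\mathcal T_k}Z_sZ_{s+k}'\Big\|_p=0 .\tag{A.8}
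$$
If $N=O(K_T)$, Theorem A.2 and contraction bound the supremum by $Cm_p(K)\sup_T(1+N/K_T)^\beta$, and (A.8) follows.

Otherwise $\alpha>1$ and $m(K)=o(\omega(K))$. Apply Theorem A.2 separately to the lags in $(K,K_T]$ and in each range $(2^jK_T,2^{j+1}K_T]$. The $p$th power of the supremum is at most
$$
Cm_p(K)^p+C\sum_{j\ge0:\ 2^jK_T\le T}\big(2^{j\beta}m(2^jK_T)\big)^p .
$$
If $\alpha<2$, then $2^j\le T^{1/2}$, and the expression in brackets is $o(1)\,(2^j/T^{1/2})^{\beta/2}$. If $\alpha=2$, then $2^j\le\log T$, and it is $o(1)\,(2^j/\log T)^{1/2}$. Both estimates are uniform in $j$. The sums are geometric and tend to zero, which proves (A.8).

*Step 2: the diagonal.* Put $D=\sum_{s=1}^TZ_s^2$. For $k\ge0$ define
$$
\xi_{T,k}:=\frac{R_k^X-\gamma(k)D}{b_T}=\frac1{b_T}\sum_{i,l}\psi_i\psi_lR_k^{i,l},
$$
where
$$
R_k^{i,l}:=\sum_{s\in\mathcal T_k}Z_{s-i}Z_{s+k-l}-D\,1\{k=l-i\}.
$$
Then
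$$
\hat G_T^X=\sum_{k\ge1}a_k\big(\xi_{T,k}-\rho(k)\xi_{T,0}\big).
$$
If $k=l-i$, then $R_k^{i,l}$ is a signed sum of at most $Mk+2|i|\le3M(|i|+|l|)$ squares $Z_s^2$. By (A.2), the total contribution of these terms to any $\xi_{T,k}$, or to any tail of $\sum_ka_k\xi_{T,k}$, has $p$th moment at most a constant times
$$
\Big(\frac{M^{2/\alpha}}{b_T}\Big)^p\sum_{i,l}|\psi_i\psi_l|^p(|i|+|l|)^{2p/\alpha}.
$$
This tends to zero by (3.1) and Assumption 3.1. In the setting of Section 2 the last sum vanishes, so (3.1) is not needed there.

*Step 3: fixed lags.* By (F3), (F1) and (A.1), a signed sum of $n$ distinct products $Z_sZ_{s+h}$ with $h\ne0$ has $\|\cdot\|_p\le Cb_{n+1}$. For $\alpha=2$ this follows by computing the variance. In particular, $\|R_k^{i,l}\|_p\le Cb_T$ uniformly over $k\ne l-i$.

Fix such $k,i,l$, and let $h=|k+i-l|$. Then $R_k^{i,l}$ differs from $\sum_{s=1}^TZ_sZ_{s+h}$ by $O(M)$ products. Since $N\to\infty$, the difference is $o_P(b_T)$. Truncate the sum over $(i,l)$, which is justified by $\sum|\psi_i|^p<\infty$, and use (2.1). We obtain, jointly in $0\le k\le K$,
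$$
\xi_{T,k}\xrightarrow{D}\sum_{i,l:\ l-i\ne k}\psi_i\psi_lY_{|k+i-l|}=V_k .
$$

*Step 4: conclusion.* For fixed $(i,l)$, the sum $\sum_{k>K,\,k\ne l-i}a_kR_k^{i,l}$ contains no squares. By (F3), it is dominated by its decoupled version. After shifting $Z$ and $Z'$ separately, that version has the law of the sum in (A.8) with $h=l-i$. Summing over $(i,l)$ and using Step 2 gives
$$
\lim_{K\to\infty}\limsup_{T\to\infty}\Big\|\sum_{k>K}a_k\xi_{T,k}\Big\|_p=0 .
$$
The remaining tail, $\xi_{T,0}\sum_{k>K}\rho(k)a_k$, is negligible because $\sum|\rho(k)|<\infty$ and $\xi_{T,0}=O_P(1)$.

The same bounds hold for finite ranges of lags above $K$, and pass to the limit by Step 3 and Fatou's lemma. The limiting series is therefore Cauchy in probability. Theorem 3.2 of Billingsley [4] completes the proof. $\square$

### A.4. Proof of Theorems 2.3 and 2.5(ii)

We first record a bound for $1<\alpha<2$. If $\mathcal A\subset[-1,1]^n$ is finite and $\log(2|\mathcal A|)\le H$, then
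$$
\mathbb E\max_{a\in\mathcal A}\Big|\sum_{k=1}^na_kY_k\Big|\le Cn^{1/\alpha}H^\beta .\tag{A.9}
$$
To see this, split the $Y_k$ at $y=(n/H)^{1/\alpha}$. The parts above $y$ contribute at most $Cny^{1-\alpha}$. Hoeffding's inequality, applied given the $|Y_k|$, shows that the parts below $y$ contribute at most $C(Hny^{2-\alpha})^{1/2}$. Both quantities are of the stated order.

Let $\mathcal K$ be the set of integers in $(N/4,N/2]$. We identify $a\in\mathbb R^{\mathcal K}$ with the polynomial $2\sum_{k\in\mathcal K}a_k\cos(k\lambda)$, so that $\hat G_T(a)=b_T^{-1}\sum_{k\in\mathcal K}a_kR_k^Z$.

**Lemma A.3.** *Let $\alpha>1$ and $d_T\ge2$. There is a finite set $\mathcal A\subset\mathbb R^{\mathcal K}$ such that*
$$
\mathbb E\max_{a\in\mathcal A}|G(a)|\le1,\qquad\mathbb P\Big(\max_{a\in\mathcal A}|\hat G_T(a)|\ge c\,d_T\Big)\ge c .
$$
*If $\alpha=2$, then $\mathcal A$ has at most $N$ elements, each of $L^2$-norm at most $C(\log T)^{-1/2}$.*

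*Proof for $1<\alpha<2$.* To a set $\Sigma\subset\{1,\dots,T\}$ with signs $(\epsilon_s)_{s\in\Sigma}$ we attach a vector $a$ as follows. For $k\in\mathcal K$, let $s_k$ be the smallest $s\in\mathcal T_k$ such that $s$ and $s+k$ belong to $\Sigma$, and put
$$
a_k=\epsilon_{s_k}\epsilon_{s_k+k}.
$$
If there is no such $s$, put $a_k=0$. Let $\mathcal A_0$ consist of all vectors arising from sets with $|\Sigma|\le2T^{1/2}$. Then $\log(2|\mathcal A_0|)\le3T^{1/2}\log T$, and (A.9) gives
$$
\mathbb E\max_{a\in\mathcal A_0}|G(a)|\le CN^{1/\alpha}(T^{1/2}\log T)^\beta .\tag{A.10}
$$

Now take $\Sigma=\{s\le T:|Z_s|>T^{1/(2\alpha)}\}$ with the signs of the $Z_s$, and call the resulting vector $\hat a$. Each $s$ belongs to $\Sigma$ with probability $(1+o(1))T^{-1/2}$. Hence $|\Sigma|\le2T^{1/2}$ with probability tending to one.

For each $k\in\mathcal K$, the blocks contain at least $T/4$ disjoint pairs at distance $k$. Therefore
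$$
\mathbb P(\hat a_k\ne0)\ge1-e^{-1/4}-o(1)\ge1/5 .
$$
It follows that, with probability at least $1/10$, at least $|\mathcal K|/10$ coordinates of $\hat a$ are non-zero.

Condition on values of $(|Z_s|)$ for which both events occur. The positions $s_k$ are then fixed, and $\hat G_T(\hat a)$ is a polynomial of degree at most four in the independent signs of the $Z_s$. Its mean is
$$
b_T^{-1}\sum_{k:\,\hat a_k\ne0}|Z_{s_k}Z_{s_k+k}|\ge cN(\log T)^{-1/\alpha}.
$$
By Bonami's inequality [10, Section 3.2], the fourth moment of such a polynomial is at most $9^4$ times its squared second moment. The Paley–Zygmund inequality shows that $|\hat G_T(\hat a)|$ exceeds half of the mean with conditional probability at least $c$.

Let $\mathcal A$ be $\mathcal A_0$ divided by the right-hand side of (A.10). The assertion follows from
$$
\frac{N(\log T)^{-1/\alpha}}{N^{1/\alpha}(T^{1/2}\log T)^\beta}=d_T .
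$$

*Proof for $\alpha=2$.* Let $\Omega$ be the set of Fourier frequencies $2\pi j/N$ in $[\pi/4,3\pi/4]$, and put $n=|\Omega|\ge N/5$. Let $\mathcal A_0$ consist of the vectors $a^\lambda=(\cos k\lambda)_{k\in\mathcal K}$, $\lambda\in\Omega$. The Gaussian maximal inequality gives
$$
\mathbb E\max_{\lambda\in\Omega}|G(a^\lambda)|\le C(N\log T)^{1/2}.\tag{A.11}
$$
Write $Z^{(j)}\in\mathbb R^N$ for the $j$th block of observations. Then
$$
\hat G_T(a^\lambda)=T^{-1/2}\sum_{j=1}^MZ^{(j)\top}A_\lambda Z^{(j)},
$$
where $A_\lambda$ has entries $\frac12\cos((s-t)\lambda)1\{|s-t|\in\mathcal K\}$ and trace zero.

The matrices $\Pi_\lambda=(\frac2N\cos((s-t)\lambda))_{s,t}$, $\lambda\in\Omega$, are mutually orthogonal projections of rank two. The variables $\chi_\lambda=\sum_j|\Pi_\lambda Z^{(j)}|^2$ are thus independent and $\chi^2_{2M}$-distributed. Let $\hat\lambda$ maximise $\chi_\lambda$, and put $\theta=\mathbb E\chi_{\hat\lambda}/(2M)$. Keeping only the first block shows that $\theta\ge(\log n)/M$. Since $d_T^2=(\log T)/M\ge4$, we obtain $\theta-1\ge c(\log T)/M$.

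Rotational invariance and exchangeability give
$$
\mathbb E\big(Z^{(j)}Z^{(j)\top}\mid\hat\lambda\big)=I+(\theta-1)\Big(\Pi_{\hat\lambda}-\frac1{n-1}\sum_{\lambda\ne\hat\lambda}\Pi_\lambda\Big).
$$
For every $\lambda\in\Omega$,
$$
\operatorname{tr}(A_\lambda\Pi_\lambda)=\frac2N\sum_{k\in\mathcal K}(N-k)\cos^2(k\lambda)\ge\frac N8-C .
$$
The Cauchy–Schwarz inequality for the Frobenius norm gives
$$
\frac1{n-1}\Big|\operatorname{tr}\Big(A_\lambda\sum_{\lambda'\ne\lambda}\Pi_{\lambda'}\Big)\Big|\le\frac{N\cdot N^{1/2}}{n-1}\le CN^{1/2}.
$$
Consequently,
$$
\mathbb E\max_{\lambda\in\Omega}|\hat G_T(a^\lambda)|\ge\mathbb E\hat G_T(a^{\hat\lambda})\ge cT^{-1/2}MN(\theta-1)\ge cT^{-1/2}N\log T .
$$
By (F2) and the Paley–Zygmund inequality, the maximum exceeds half its mean with probability at least $c$. Dividing $\mathcal A_0$ by the right-hand side of (A.11) gives a set with all the stated properties. $\square$

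*Proof of Theorem 2.3.* Choose sample sizes $T_i$, with block lengths $N_i$, such that $d_{T_i}\ge4^i$, $T_{i+1}\ge T_i$ and $N_{i+1}\ge4N_i$. Let $\mathcal A_i$ be the corresponding sets from Lemma A.3, and put
$$
\mathcal F=\bigcup_i2^{-i}\mathcal A_i .
$$
The sets $\mathcal A_i$ use disjoint ranges of lags, and the $i$th range contributes at most $2^{-i}$ to the expected supremum of $G$. By contraction, $\sum a_kY_k$ converges in mean, and hence almost surely. Thus $\mathcal F$ is prestable. On the other hand,
$$
\mathbb P\Big(\sup_{\phi\in\mathcal F}|\hat G_{T_i}(\phi)|\ge c2^i\Big)\ge c\qquad\text{for all }i .
$$

If $\alpha=2$, the elements of $2^{-i}\mathcal A_i$ have norm at most $u_i=C2^{-i}(\log T_i)^{-1/2}$. For $u\ge u_{i+1}$ we therefore have $\mathcal N(u)\le1+N_1+\dots+N_i\le3N_i$. Dudley's integral is at most $\sum_iu_i(\log(3N_i))^{1/2}$, which is finite. $\square$

*Proof of Theorem 2.5(ii).* For $N=T$, we have $d_T=1/(\omega(T)\log T)$ if $\alpha<2$, and $d_T=1/\omega(T)$ if $\alpha=2$. In both cases $d_T$ is eventually increasing and tends to infinity. Choose $T_i$ with $T_{i+1}\ge4T_i$ and $d_{T_{i+1}}\ge2d_{T_i}$, and set
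$$
\mathcal F_i=d_{T_i}^{-1}\mathcal A_i,\qquad\mathcal F=\bigcup_i\mathcal F_i .
$$
As above, $\mathcal F$ is prestable, and
$$
m(K)\le C\sum_{i:\,T_i>K}d_{T_i}^{-1}\le C/d_K ,
$$
which is the asserted rate.

Suppose that $\hat G_T\Rightarrow G$. For fixed $i_0$, the supremum of $|\hat G_T|$ over $\bigcup_{i\ge i_0}\mathcal F_i$ then converges in distribution to that of $|G|$. The latter has mean at most $2/d_{T_{i_0}}$, which is arbitrarily small for large $i_0$. This contradicts
$$
\mathbb P\Big(\max_{\phi\in\mathcal F_i}|\hat G_{T_i}(\phi)|\ge c\Big)\ge c\qquad\text{for all }i .\qquad\square
$$
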